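# $o(\sqrt T)$ Regret for Adaptive Control of Every Stabilizable Queueing Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Queueing networks with unknown rates are a standard target of reinforcement learning. Regret rates against the optimal policy have so far required special structure, or stability assumptions on the unknown optimal policies. This paper gives one adaptive controller whose expected regret is at most $o(\sqrt T)$ on every Markovian network that meets the usual load condition, and $O(\log T\log\log T)$ for almost every value of the rates. No stabilizing policy or stability margin is supplied. The controller guards certainty equivalence with a circuit breaker that trips only finitely often. The first bound cannot be improved: for any controller and any prescribed $f(T)=o(\sqrt T)$, the regret on some fixed two-queue network is not $O(f(T))$. The second bound is optimal up to the factor $\log\log T$.

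## I. Introduction

Scheduling and routing in queueing networks are classical problems of stochastic control [1], [2], and learning them from data is an active subject [3], [4]. The state space is infinite, the cost is unbounded, and a policy that is optimal for a wrong model may be unstable for the true one. This paper asks how fast a controller can approach the *optimal* average cost, along a single trajectory, when it knows only that the network can be stabilized. To our knowledge, no sublinear regret rate was known in this generality.

Table I lists the closest results. One line of work proves stability, but not optimality [5], [6]. Another obtains very small regret in particular systems whose benchmark policy has an explicit form [7]–[9].

For general systems, Liu, Xie and Modiano [10] learn inside a fixed bounded region and use a given stabilizing policy outside it. They need additional drift and hitting-time hypotheses, and their bound leaves a gap in average cost that depends on the region. Adler and Subramanian [11] prove $\tilde O(\sqrt T)$ regret averaged over a prior. They assume that the optimal policy of each candidate model is ergodic under every other candidate, uniformly.

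**Table I. Guarantees for learning in unbounded queueing systems**

| Work | Guarantee | Scope |
|---|---|---|
| [5], [6] | Stability | No comparison with the optimal cost |
| [7]–[9] | Bounded or polylogarithmic regret | Special systems |
| [10] | Near-optimal average cost | Given stabilizer, extra hypotheses |
| [11] | Bayesian regret $\tilde O(\sqrt T)$ | Uniform ergodicity |
| **This paper** | $o(\sqrt T)$, unimprovable | Every stabilizable network |
| **This paper** | $O(\log T\log\log T)$ | Almost every such network |

We determine the best regret rate that one controller can guarantee on every fixed network. For finite communicating decision processes this rate is logarithmic [12]. For queueing networks it is not, although a nearly logarithmic rate holds outside a null set.

The design follows the circuit-breaking idea that Lu and Mo [13] developed for adaptive LQR. They run certainty equivalence, switch to a stabilizing controller when a slowly growing threshold is crossed, dwell there, and prove that this happens only finitely often. Here the threshold applies to the duration of a regeneration cycle, and the fallback stays on until the cycle can restart. Three further steps are needed.

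- We deduce from the load condition that an optimal policy has exponentially short cycles, and we build a fallback that needs no prior knowledge.
- We restrict the controller to a minimal set of random streams that suffices for optimality. Normal operation then samples all relevant parameters at a linear rate, so very little probing is required.
- We show that the loss of certainty equivalence is always of smaller order than the estimation error, and is quadratic in it almost everywhere.

Several tools are borrowed. Certainty equivalence for Markov chains goes back to Mandl [14], MaxWeight to [1], and the vanishing-discount construction with quadratic bounds can be found in [2], [15]. Our selection rule is a form of structural risk minimization, and inequality (12) plays the role of the Bernstein condition of [16]. A pointwise $o(n^{-1/2})$ rate also appears in agnostic learning [17].

Section II sets up the model, and Section III defines the controller. Section IV states the results, Section V presents the networks behind the lower bounds, and Section VI concludes. Full proofs are in the appendices.

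### Notations

For a state $x$, $|x|$ is the $\ell_1$ norm. The unit vectors are $e_1,\dots,e_d$, and $e_0=0$. For parameters, $\|\cdot\|$ is the maximum norm. The Euclidean norm is $\|\cdot\|_2$.

Positive constants $C$ and $\alpha$ may change from line to line. They may depend on the network, its true parameter and the order of a moment, but not on time or state. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ when this holds in both directions.

## II. Problem formulation

The network has buffers $1,\dots,d$, and index $0$ stands for the outside. It is driven by $m$ random *streams*. Stream $j$ has a finite outcome set $O_j$, which contains a *null* outcome. The vectors $\omega_t=(\omega_{t,j})_{j\le m}$ are i.i.d. over time, and $\omega_{t,j}$ has an unknown law $\theta_j$.

The parameter $\theta=(\theta_j)$ determines the joint law $p_\theta$ through either of two conventions.

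- **Slotted.** The streams are independent.
- **Uniformized.** At most one stream is non-null in each step, and the non-null probabilities sum to less than one.

An *activity* consists of a stream, an origin in $\{0,\dots,d\}$, and, for each outcome, a destination and a nonnegative fee. It moves one job from the origin to the destination. The null outcome leaves the job in place. Activities with origin $0$ are *arrival activities*, and the others are *service activities*. In the slotted case, the streams of arrival activities are null with positive probability.

An *action* is a set of activities with distinct streams. The family $\mathcal A$ of allowed actions is finite, nonempty, and closed under deleting service activities. An action is *feasible* at $x$ if it has at most $x_i$ activities with origin $i$, for each $i\ge1$.

Let $\xi(a,\omega)$ be the sum of $e_{\rm destination}-e_{\rm origin}$ over the activities in $a$, and let $\varphi(a,\omega)$ be their total fee. The state and the cost are
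$$x_{t+1}=x_t+\xi(a_t,\omega_t),\qquad x_0=0,\qquad c_t=\langle q,x_t\rangle+\varphi(a_t,\omega_t),$$
where every $q_i>0$. The controller knows this structure but not $\theta$. After choosing $a_t$, it observes the outcomes of the streams used by $a_t$, and no others.

The model includes Markovian multiclass networks with preemption, parallel-server systems, dynamic routing, admission control, switches and multihop wireless networks.

Let $v_a(\theta)=\mathbb E\,\xi(a,\omega)$, which is linear in $\theta$.

**Assumption.**

- (a) Every stream is used by some action. Every buffer can be reached from the outside by allowed moves of positive probability.
- (b) Some convex combination of the vectors $v_a(\theta)$, $a\in\mathcal A$, is strictly negative in every coordinate.

Part (a) excludes unused components. Part (b) is the usual condition that the load is below capacity.

Let $J^*$ be the infimum of $\limsup_T T^{-1}\mathbb E\sum_{t<T}c_t$ over all causal policies, including those that know $\theta$. The regret is
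$$\mathcal R(T)=\sum_{t<T}c_t-TJ^*.$$

A *face* is the set of parameters with a prescribed set of zero entries. It is a relatively open convex subset of an affine space. "Almost every $\theta$" means almost every point of *each* face, so sparse and deterministic routing patterns are covered.

## III. Controller design

Algorithm 1 works in epochs $k=1,2,\dots$, with length and breaker threshold
$$N_k=2^{2^k},\qquad M_k=4^k=(\log_2N_k)^2 .$$

**Algorithm 1 (epoch $k$, starting from the empty state).**

1. Call Drain $k2^k$ times. Let $\hat\theta_k$ be the empirical outcome frequencies from these calls.
2. Select a template $\sigma=(z,S,\kappa,\bar\theta)$ by (3), and set $\vartheta_0=\hat\theta_k$.
3. For exactly $N_k$ time steps, execute Return$(z)$ followed by stages $i=0,1,\dots$. In stage $i$:
   - Compute a minimizer $\pi_i$ in (2) at $\vartheta_i$.
   - Repeat $2^i$ times: run $\pi_i$ until the state returns to $z$. If it has not returned after $M_k$ steps, **trip the breaker** and execute Return$(z)$.
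   - Form the next estimate $\vartheta_{i+1}$.
4. Call Drain.

A stream with no observations is estimated to be always null.

**Fallback.** The policy $\mathrm{MW}(\vartheta)$ takes a uniformly random feasible action with probability $1/(1+|x|)$. Otherwise it minimizes $\langle x,v_a(\vartheta)\rangle$ over feasible actions.

The procedure Drain runs rounds with $b=2,4,16,256,\dots$, squaring $b$ each time. A round takes $b$ uniformly random feasible actions, estimates $\vartheta$ from them, and then runs $\mathrm{MW}(\vartheta)$ for $b^2$ steps. Drain stops at the first positive time at which the network is empty. It keeps no memory between calls.

The procedure Return$(z)$ calls Drain repeatedly, and is interrupted as soon as the state equals $z$.

**Templates.** A template consists of an anchor state $z$, a set $S$ of streams, a positive integer $\kappa$, and a rational parameter $\bar\theta$. We require that, under $\bar\theta$, the anchor can be reached from $0$ within $\kappa$ steps. The anchor is allowed to be nonzero because we do not assume that an optimal policy ever empties the network.

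Let $\bar p$ be the least positive value of $p_{\bar\theta}$. Put
$$\varrho_\sigma=\frac{\bar p}{4\kappa\sum_j|O_j|},$$
and let $U_\sigma$ be the open ball of radius $2\varrho_\sigma$ about $\bar\theta$ in its face. Since $|p_\vartheta(\omega)-p_{\bar\theta}(\omega)|\le\|\vartheta-\bar\theta\|\sum_j|O_j|$, all $\vartheta\in U_\sigma$ give the same support and satisfy
$$p_\vartheta\le e^{1/(2\kappa)}p_{\bar\theta}.\tag{1}$$

**Planning.** A *cycle policy* starts at $z$. It draws feasible actions with probabilities that depend on the tally of action–observation pairs seen so far in the cycle. The tally determines the state, so stationary policies are included. Cycle policies form a countable product of simplices, which is compact and metrizable.

Let $\tau\ge1$ be the return time to $z$. Put $\tau_k=\min(\tau,M_k)$ and $\tau_\infty=\tau$. For $k\le\infty$, let $\Pi_{\sigma,k}$ be the set of cycle policies that, under $\bar\theta$,

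- almost surely use only streams in $S$ before time $\tau_k$, and
- satisfy $\mathbb E\,e^{\tau_k/\kappa}\le2$.

For $\vartheta\in U_\sigma$, define
$$J_k(\pi,\vartheta)=\frac{\mathbb E^\pi_\vartheta\sum_{t<\tau_k}c_t}{\mathbb E^\pi_\vartheta\,\tau_k},\qquad V_k(\sigma,\vartheta)=\min_{\pi\in\Pi_{\sigma,k}}J_k(\pi,\vartheta),\tag{2}$$
with $\min\emptyset=\infty$.

**Selection.** Give the templates distinct integer weights $w(\sigma)\ge\max(|z|,\kappa)$, in such a way that deleting a stream from $S$ lowers the weight. For example, enumerate the triples $(z,\kappa,\bar\theta)$ and give each a fresh block of $2^m$ large enough integers, ordered by $|S|$.

A template is *eligible* in epoch $k$ if $w(\sigma)\le k$, $\hat\theta_k\in U_\sigma$ and $\|\hat\theta_k-\bar\theta\|\le\varrho_\sigma$. Step 2 selects an eligible template that minimizes
$$V_k(\sigma,\hat\theta_k)+k^{-1/4}w(\sigma).\tag{3}$$
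If no eligible template has finite value, step 3 uses uniformly random feasible actions.

**Estimation.** After stage $i$, replace the components $j\in S$ of $\hat\theta_k$ by the frequencies observed in that stage. Take the result as $\vartheta_{i+1}$ if it lies in $U_\sigma$ and within $2k^{-1/3}$ of $\hat\theta_k$. Otherwise put $\vartheta_{i+1}=\hat\theta_k$.

*Remark (computation).* Take as variables the probabilities, under $\bar\theta$, of reaching a tally and choosing an action. The constraints defining $\Pi_{\sigma,k}$ are linear in them, and the likelihood ratio of $\vartheta$ to $\bar\theta$ depends only on the tally. Thus (2) is a linear-fractional program. By time $T$, the controller solves $O(\log T)$ such programs with $(\log T)^{O(1)}$ variables each. The exponent depends on the network.

## IV. Theoretical results

### A. Main results

Call a template *optimal* if $\theta\in U_\sigma$ and $J_\infty(\pi,\theta)=J^*$ for some $\pi\in\Pi_{\sigma,\infty}$. Call it *minimal* if it is optimal and stops being so when any stream is deleted from $S$. Define
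$$\mathcal E_k=\{\|\hat\theta_k-\theta\|\le k^{-1/3}\},\qquad \delta_i=\max_{j\in S}\|\vartheta_{i,j}-\theta_j\|,$$
with $\delta_i=0$ if $S$ is empty. Statements about stages refer to step 3 continued without its time limit.

**Theorem 1 (Properties of the closed loop).** There are an integer $k_0$ and a finite set $\Sigma$ of minimal templates for which the following hold.

1. There is a function $h\ge0$ with
$$h(0)=0,\qquad 1+h(x)\asymp(1+|x|)^2,\qquad 0\le h(x+e_i)-h(x)\lesssim1+|x|,$$
such that the gap
$$\Delta(x,a)=\mathbb E[c_t+h(x_{t+1})\mid x_t=x,a_t=a]-h(x)-J^*$$
has minimum zero over the feasible actions at every $x$. Under a stationary policy $\pi^*$ with zero gaps, some state reachable from $0$ has a return time with a finite exponential moment.
2. Started at $x$, Drain has a duration with $p$-th moment $\lesssim(1+|x|)^{4p}$, for every $p\ge1$. The same holds for Return$(z)$, for each fixed $z$ reachable from $0$.
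3. For every $p$, $\mathbb P(\mathcal E_k^c)\lesssim N_k^{-p}$. On $\mathcal E_k$ with $k\ge k_0$, the selected template belongs to $\Sigma$.

The remaining items hold for $k\ge k_0$, on $\mathcal E_k$, conditionally on the history up to step 2.

4. Given the past, each cycle trips the breaker with probability at most $N_k^{-2}$.
5. $\mathbb E\,\delta_i^2\lesssim2^{-i}$.
6. There are deterministic numbers $\eta_k\to0$ such that
$$J_k(\pi_i,\theta)-J^*\le\eta_k\delta_i+1/N_k.$$
7. For almost every $\theta$,
$$J_k(\pi_i,\theta)-J^*\lesssim\delta_i^2+1/N_k.$$

*Proof sketch.* For item 1, an extra job can be held while the optimal policy serves the others. This bounds the increments of $h$ and makes $\sqrt{1+h}$ a Lyapunov function with bounded jumps. Items 2–4 use drift and concentration bounds.

For item 5, near-optimal policies that rarely used some stream of $S$ would converge to an optimal policy that never uses it, contradicting minimality. The same compactness gives item 6. Item 7 follows because an infimum of uniformly smooth functions is twice differentiable almost everywhere. Appendix A has the full proof. ∎

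**Corollary 2.** Almost surely, the breaker trips only finitely often.

*Proof.* Epoch $k$ contains at most $N_k$ cycles. For $k\ge k_0$, it therefore contains a trip with probability at most $\mathbb P(\mathcal E_k^c)+1/N_k$. These probabilities are summable. ∎

Put $\mathcal G(T)=\sum_{t<T}\Delta(x_t,a_t)$. Telescoping gives
$$\mathcal R(T)=\mathcal G(T)+\mathcal M(T)-h(x_T),\tag{4}$$
where $\mathcal M$ is a martingale started at zero. By item 1, both $\Delta(x_t,a_t)$ and the increments of $\mathcal M$ are $O(1+|x_t|)$.

**Theorem 3 (Expected regret).** For every network satisfying the Assumption, Algorithm 1 has
$$\mathbb E\,\mathcal R(T)\le\mathbb E\,\mathcal G(T)=o(\sqrt T),\qquad \mathbb E\sum_{t<T}(1+|x_t|)^2\lesssim T.$$
For almost every such $\theta$,
$$\mathbb E\,\mathcal R(T)\le\mathbb E\,\mathcal G(T)=O(\log T\log\log T).$$

*Proof sketch.* Probing costs $O(k2^k)$ in epoch $k$, and trips are negligible. By items 5–7, stage $i$ costs about $\eta_k2^{i/2}$ in general and $O(1)$ for almost every $\theta$. Appendix B has the full proof. ∎

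**Theorem 4 (Almost sure regret).** For every network satisfying the Assumption, $\mathcal R(T)\le O(\sqrt T\log^2T)$ almost surely.

*Proof.* The process $\mathcal G$ is nondecreasing and $h\ge0$. So (4), Theorem 3 and Doob's inequality give $\mathbb E\max_{T\le2^n}\mathcal R(T)^+\lesssim2^{n/2}$. This maximum therefore exceeds $n^22^{n/2}$ with probability $O(n^{-2})$. The Borel–Cantelli lemma finishes the proof. ∎

### B. Lower bounds

**Theorem 5.**

1. There are a two-buffer network and a nonempty open set $\Theta$ of parameters satisfying the Assumption with the following property. For every controller and every $f>0$ with $\liminf_T f(T)/\sqrt T=0$,
$$\limsup_{T\to\infty}\ \mathbb E_\theta\mathcal R(T)/f(T)=\infty$$
for all $\theta$ in a dense $G_\delta$ subset of $\Theta$.
2. There is a one-buffer network on which any controller with expected regret at most $O(\sqrt T)$ at every stabilizable parameter has expected regret $\Omega(\log T)$ on a nonempty open set.

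The proof is in Appendix C. Together with Theorem 3, it shows that a bound $O(f(T))$ can be guaranteed on every network **if and only if** $\liminf_T f(T)/\sqrt T>0$.

## V. Examples

Both examples are uniformized, and each stream has one non-null outcome. A *toll* is an activity with origin and destination $0$ that charges a unit fee when its stream fires.

### A. Routing to two queues

Queue $i\in\{1,2\}$ has dedicated arrivals with probability $\lambda_i$ and service with probability $\mu_i$. A flexible stream, with probability $\gamma$, is sent to the queue that the controller chooses. Choosing queue 1 also activates a toll with probability $r$. The holding costs are $q=(2,1)$.

Let $\Theta$ be the set on which these six probabilities are positive, sum to less than one, and satisfy $\mu_i>\lambda_i+\gamma$.

This network gives Theorem 5(1). Its optimal switching curve passes through infinitely many states and moves with the rates. Parameters at which two routing decisions tie are therefore dense.

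### B. Choosing between two tolls

One queue has arrival probability $\lambda$ and service probability $\mu>\lambda$. Every action contains exactly one of two tolls, with probabilities $r_1$ and $r_2$. This embeds a two-armed bandit and gives Theorem 5(2).

## VI. Conclusion

Under the load condition alone, circuit-broken certainty equivalence attains the best regret rate that can hold on every queueing network, and a nearly logarithmic rate on almost all of them.

The guarantees concern each fixed network. Their constants and onset times are not uniform in $\theta$, so they do not imply prior-averaged bounds such as that of [11]. It remains to quantify the dependence on the load and the network size, and to decide whether the factor $\log\log T$ can be removed.

## Appendix A. Proof of Theorem 1

### A. Preliminary lemmas

**Lemma 6.** Consider a Markov chain, a state $z$, and a function $W\ge0$ whose jumps are at most $B$ in absolute value. Suppose that:

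- $W$ has drift at most $-\epsilon$ outside a set $K$;
- from each state of $K$, the chain hits $z$ within $n_0$ steps with probability at least $p>0$.

Then the hitting time $\tau_z$ satisfies $\mathbb P_x(\tau_z>n)\le e^{-\alpha n}$ for $n\ge C(1+W(x))$. The constants depend only on $B,\epsilon,n_0,p$.

*Proof.* Let $u(x)$ be the expected number of visits to $K$ before hitting $z$. Then $0\le u\le n_0/p$, and $u$ has drift $-\mathbf 1_K$ away from $z$.

So $W'=W+(B+\epsilon)u$ is nonnegative, has bounded jumps, and has drift at most $-\epsilon$ away from $z$. On $\{\tau_z>n\}$, its martingale part at time $n$ is at least $\epsilon n-W'(x)$. Apply Azuma's inequality. ∎

**Lemma 7.** There is $\eta>0$ such that, uniformly over $\|\vartheta-\theta\|\le\eta$, the true network under $\mathrm{MW}(\vartheta)$ satisfies
$$\mathbb P_x(\tau_0>n)\le e^{-\alpha n}\qquad\text{for } n\ge C(1+|x|).$$

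*Proof.* By Assumption (b), there is $\epsilon>0$ such that for each $x$ some $a\in\mathcal A$ has $\langle x,v_a(\theta)\rangle\le-\epsilon|x|$. Delete from $a$ every service activity whose origin holds fewer than $m$ jobs. The result is feasible, and the inner product rises by at most $m^2$.

For small $\eta$, the action that minimizes at $\vartheta$ therefore has $\langle x,v_a(\theta)\rangle\le-\epsilon|x|/2+m^2$. Randomization changes the mean of this quantity by $O(1)$. Hence $\|x\|_2^2$ has drift at most $-\epsilon|x|+C$. By concavity of the square root, $\|x\|_2$ has drift at most $-\epsilon/4$ outside a finite set.

Every buffer has a path of positive-probability service moves to the outside. Otherwise no job could leave the set of buffers that lack such a path, contradicting (b). A single job can be moved along its path by deleting all other service activities, and with positive probability nothing arrives meanwhile.

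So the randomization empties the network from the finite set in a bounded number of steps, with probability bounded below. Apply Lemma 6. ∎

We also need a sampling bound. Whether $\omega_{t,j}$ is observed is decided before $\omega_t$ is drawn. The successive observations of stream $j$ after a stopping time are therefore i.i.d.; extend them by fresh samples if there are only finitely many.

Let $Z_n$ be the largest error of their empirical law over sample sizes at least $n$. Hoeffding's lemma and the maximal inequality for reverse martingales give
$$\mathbb P(Z_n>y)\le2|O_j|e^{-2ny^2},\qquad \mathbb EZ_n^2\lesssim1/n.\tag{5}$$

### B. Proof of item 1

**Construction of $h$.** Let $H_\beta$ be the optimal $\beta$-discounted cost. It is finite because the state grows at most linearly.

We claim that $H_\beta$ is nondecreasing. Let $x\le y$, and let $a$ be feasible at $y$, with $n_i$ activities at buffer $i$. At $x$, keep only $\min(n_i,x_i)$ of them. For the same $\omega$, this pays no more fees and delivers no more jobs to any buffer, counting a null outcome as a delivery to the origin. Also $(x_i-n_i)^+\le y_i-n_i$. The next states are thus ordered, and value iteration from zero proves the claim.

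Run $\mathrm{MW}(\theta)$ until the first positive time at which the network is empty. By Lemma 7,
$$H_\beta(x)\le C(1+|x|)^2+\beta H_\beta(0).$$
Thus $(1-\beta)H_\beta(0)\le C$ and $0\le H_\beta(x)-H_\beta(0)\le C(1+|x|)^2$. Along a sequence $\beta\uparrow1$, these quantities converge to limits $J$ and $h(x)$ for all $x$.

Each state has finitely many actions and successors, so the Bellman equation passes to the limit:
$$J+h(x)=\min_a\mathbb E[c_t+h(x_{t+1})\mid x_t=x,a_t=a].\tag{6}$$
A minimizing policy $\pi^*$ has average cost at most $J$, because $h\ge0$. By the Abelian inequality, every policy has upper average cost at least $\limsup_{\beta\uparrow1}(1-\beta)H_\beta(0)\ge J$. Hence $J=J^*$.

Iterating (6) under $\pi^*$ for $n=\lfloor|x|/(2m)\rfloor$ steps gives $h(x)\ge n(q_{\min}|x|/2-J^*)$. Therefore
$$W:=\sqrt{1+h}\asymp1+|x|.$$

**Increments of $h$.** Let $P$ be the kernel of $\pi^*$. Outside a large finite ball $K$,
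$$Ph-h\le-\alpha(1+|x|),\qquad PW-W\le\frac{Ph-h}{2W}\le-\alpha'$$
for some $\alpha'>0$. The hitting time $\tau_K$ therefore satisfies $\mathbb E_x\tau_K\lesssim1+|x|$. Moreover, the numbers $b_n=\mathbb E_x[1+|x_n|;\,\tau_K>n]$ are summable.

Put $g(x)=h(x+e_i)-h(x)\ge0$. The action $\pi^*(x)$ is feasible at $x+e_i$ and has the same increment law there. So (6) gives $g\le q_i+Pg$, and by iteration
$$g(x)\le q_i\,\mathbb E_x\tau_K+\max_Kg+\mathbb E_x[g(x_n);\,\tau_K>n].$$
The last term is at most $C(1+|x|+mn)b_n$. Its lower limit is zero, since $\sum_n b_n<\infty$. Hence $g(x)\lesssim1+|x|$, and so $W$ has bounded jumps.

**Return time.** Started at $0$, the chain visits $K$ infinitely often. Some state $z$ reachable from $0$ is therefore recurrent. Apply Lemma 6 on its communicating class, after one step from $z$. ∎

### C. Proof of item 2

By Assumption (a), from any state a job can be brought to any buffer within $d$ steps. Uniformly random actions therefore observe a given stream within $d+1$ steps, with probability bounded below. By Azuma's inequality and (5), the estimate in round $b$ is within $\eta$ of $\theta$ except with probability $Ce^{-\alpha b}$.

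By induction, at most $3b$ steps precede round $b$. Its MaxWeight part thus starts with at most $|x|+4mb$ jobs. Lemma 7 shows that the duration $D$ of Drain satisfies
$$\mathbb P(D>3b^2)\le Ce^{-\alpha b}$$
for every round with $b\ge C(1+|x|)$. The first such round has $b_0\lesssim(1+|x|)^2$. Hence
$$\mathbb ED^p\le(3b_0^2)^p+C\sum_{b\ge b_0}(3b^4)^pe^{-\alpha b}\lesssim(1+|x|)^{4p}.$$

Calls started at $0$ are i.i.d., and they give every feasible action positive probability at every step. Each call therefore visits a given reachable state, and observes a given stream, with positive probability. In particular, the number of calls in Return$(z)$ has a geometric tail, which gives its moment bound. ∎

### D. Properties of the planning problem

We use repeatedly that, for fixed $C$ and $p$,
$$CM_k^pe^{-M_k/(2k)}\le N_k^{-2}\quad\text{for all large }k.\tag{7}$$

**Lemma 8.** Fix a template $\sigma$.

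- (a) For $\pi\in\Pi_{\sigma,k}$ and $\vartheta\in U_\sigma$, we have $\mathbb P_\vartheta^\pi(\tau_k\ge t)\le2e^{-t/(2\kappa)}$.
- (b) For $\pi\in\Pi_{\sigma,k}$, the function $J_k(\pi,\cdot)$ depends only on the components in $S$. Its $C^2(U_\sigma)$ norm is bounded uniformly in $k$ and $\pi$. For large $k$, $|J_k-J_\infty|\le N_k^{-2}$ on $\Pi_{\sigma,\infty}\times U_\sigma$.
- (c) Let $k_n\to\infty$ and $\pi_n\in\Pi_{\sigma,k_n}$. Along a subsequence, $\pi_n\to\pi\in\Pi_{\sigma,\infty}$ and $J_{k_n}(\pi_n,\cdot)\to J_\infty(\pi,\cdot)$ in $C^1(U_\sigma)$.

*Proof.* Under $\bar\theta$, the event in (a) has probability at most $2e^{-t/\kappa}$. It depends on at most $t$ steps, so (1) proves (a).

The numerator of $J_k$ equals
$$\sum_{t<M_k}\mathbb E^\pi_{\bar\theta}\big[c_t\,\mathbf 1\{\tau>t\}\,\Lambda_{t+1}(\vartheta)\big],$$
where $\Lambda_{t+1}$ is the likelihood ratio of the first $t+1$ observations. This ratio is a product of $t+1$ polynomials in the components in $S$. Each factor lies in $[0,e^{1/(2\kappa)}]$ and has bounded derivatives.

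The $t$-th summand thus has $C^2$ norm at most $C_\sigma(1+t)^3e^{-t/(2\kappa)}$. The denominator has the same form, with $c_t$ replaced by $1$, and it is at least one. This proves (b).

Each summand is continuous in $\pi$. The sets $\Pi_{\sigma,k}$ are closed and decrease to $\Pi_{\sigma,\infty}$, by monotone convergence. Compactness and dominated convergence prove (c). ∎

**Lemma 9.** For large $k$, all templates with $w(\sigma)\le k$ and all $\vartheta\in U_\sigma$ satisfy
$$V_k(\sigma,\vartheta)\ge J^*-C\|\vartheta-\theta\|-N_k^{-2},\tag{8}$$
with $C$ independent of $\sigma$. Each optimal template satisfies, for large $k$,
$$V_k(\sigma,\vartheta)\le J^*+C_\sigma\|\vartheta-\theta\|+N_k^{-2}.\tag{9}$$
Some optimal template $\sigma^*$ has $\|\theta-\bar\theta\|<\varrho_{\sigma^*}$.

*Proof.* By item 1, under $\vartheta$ the conditional mean of $c_t+h(x_{t+1})-h(x_t)$ is at least
$$J^*-C\|\vartheta-\theta\|\,(1+\langle q,x_t\rangle).$$
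Sum over $t<\tau_k$. The boundary term $h(x_{\tau_k})-h(z)$ vanishes unless $\tau>M_k$. By Lemma 8(a) and (7), its mean is at most $N_k^{-2}$. Dividing by $\mathbb E\tau_k\ge1$ gives
$$J_k\ge J^*-C\|\vartheta-\theta\|(1+J_k)-N_k^{-2}.$$
This implies (8), since only the case $J_k\le J^*$ needs checking. Inequality (9) follows from Lemma 8(b).

For the last claim, take $\pi^*$ and $z$ from item 1, and let $S$ contain all streams. Choose $\kappa$ so large that $z$ is reachable within $\kappa$ steps and $\mathbb E_\theta^{\pi^*} e^{2\tau/\kappa}\le2$.

Choose a rational $\bar\theta$ in the face of $\theta$, so close to $\theta$ that $p_{\bar\theta}\le e^{1/\kappa}p_\theta$ and $\|\theta-\bar\theta\|<\varrho_{\sigma^*}$. A change of measure up to time $\min(\tau,n)$, followed by $n\to\infty$, gives $\pi^*\in\Pi_{\sigma^*,\infty}$. Summing (6) over a cycle gives $J_\infty(\pi^*,\theta)=J^*$. ∎

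### E. Proof of items 3 and 4

Except with probability $Ce^{-\alpha k2^k}$, step 1 observes every stream at least $\alpha k2^k$ times. By (5),
$$\mathbb P(\mathcal E_k^c)\le C\exp(-\alpha k^{1/3}2^k)\lesssim N_k^{-p}.$$

Now work on $\mathcal E_k$ with $k$ large. Outcomes of probability zero are never seen, so $\hat\theta_k$ lies in the face of $\theta$, and $\sigma^*$ is eligible.

The errors in (8) and (9) are $O(k^{-1/3})$, while distinct penalties in (3) differ by at least $k^{-1/4}$. The selected template therefore has weight at most $w(\sigma^*)$, which leaves finitely many candidates. Its value $V_k$ is $J^*+o(1)$. By the same comparison, no eligible optimal template has smaller weight.

Let $\Sigma$ consist of the candidates that can be selected on $\mathcal E_k$ for infinitely many $k$. For large $k$, only these are selected. Each $\sigma\in\Sigma$ has $\|\theta-\bar\theta\|\le\varrho_\sigma$, so $\theta\in U_\sigma$. It is optimal by Lemma 8(c). It is minimal because deleting a stream preserves eligibility and lowers the weight.

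Item 4 follows from Lemma 8(a) at $\vartheta=\theta$, together with (7). ∎

### F. Proof of item 5

Fix $\sigma\in\Sigma$. On $\mathcal E_k$, the estimation rule guarantees $\|\vartheta_i-\theta\|\le3k^{-1/3}$. Call $\pi$ a *$k$-plan* if it minimizes (2) at some parameter within this distance of $\theta$. By (8), (9) and Lemma 8(c),
$$\text{every limit }\pi\text{ of }k\text{-plans, as }k\to\infty,\text{ lies in }\Pi_{\sigma,\infty}\text{ and has }J_\infty(\pi,\theta)=J^*.\tag{10}$$

We claim that, for large $k$, every $k$-plan observes each $j\in S$ before $\tau_k$ with probability bounded below. If not, some limit in (10) has probability zero of observing some $j\in S$ during the cycle. This holds under $\theta$, hence also under $\bar\theta$. Deleting $j$ would then leave the template optimal, contradicting minimality.

Stage $i$ thus yields at least $\alpha2^i$ observations of each $j\in S$, except with probability $Ce^{-\alpha2^i}$. By (5), the error $\tilde\delta$ of its raw frequencies on $S$ satisfies $\mathbb E\tilde\delta^2\lesssim2^{-i}$.

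If $\tilde\delta\le k^{-1/3}$ and $k$ is large, the new estimate is accepted, so $\delta_{i+1}=\tilde\delta$. Otherwise $\delta_{i+1}\le3k^{-1/3}\le3\tilde\delta$. Finally, $\delta_0\le1$. ∎

### G. Proof of items 6 and 7

Fix $\sigma\in\Sigma$. By Lemma 8(b), replacing the components of $\vartheta_i$ outside $S$ by their true values does not change the planning problem. So $\pi_i$ is a minimizer at a point $\theta+u$ with $\|u\|=\delta_i$.

**Item 6.** The case $u=0$ follows from (9). If the item failed, there would be $\eta>0$, indices $k_n\to\infty$, and $k_n$-plans $\pi_n$ at points $\theta+u_n\ne\theta$, with
$$J_{k_n}(\pi_n,\theta)>J^*+\eta\|u_n\|+1/N_{k_n}.\tag{11}$$
Pass to a limit $\pi$ as in (10). The functions
$$D_n=J_{k_n}(\pi_n,\cdot)-J_{k_n}(\pi,\cdot)$$
tend to zero in $C^1$, and $D_n(\theta+u_n)\le0$. Hence $D_n(\theta)\le o(\|u_n\|)$. Since $J_{k_n}(\pi,\theta)\le J^*+N_{k_n}^{-2}$, this contradicts (11).

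**Item 7.** For every template with $\Pi_{\sigma,\infty}\ne\emptyset$ and every integer $n$, define on $U_\sigma$
$$\Psi_{\sigma,n}(\vartheta)=\inf_{k\ge n}\big(V_k(\sigma,\vartheta)+1/N_k\big).$$
By Lemma 8(b), $\Psi_{\sigma,n}-C_\sigma\|\cdot\|_2^2$ is finite and concave.

Alexandrov's theorem [18, §6.4] states that a finite concave function on an open convex set has a second-order Taylor expansion almost everywhere. There are countably many functions $\Psi_{\sigma,n}$, and none depends on the true parameter. Their exceptional sets therefore have null union in every face. Take $\theta$ outside this union.

For $\sigma\in\Sigma$ and large $n$, (8) and (9) give $\Psi_{\sigma,n}(\theta)=J^*$. Let $g$ be its gradient at $\theta$. For all small $y$ parallel to the face,
$$\Psi_{\sigma,n}(\theta+y)\ge J^*+\langle g,y\rangle-C\|y\|_2^2.$$
For $k\ge n$ and $\pi\in\Pi_{\sigma,k}$, put
$$\ell(\pi)=J_k(\pi,\theta)+1/N_k-J^*\ge0,\qquad b(\pi)=\nabla J_k(\pi,\theta)-g.$$
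Since $J_k(\pi,\cdot)+1/N_k\ge\Psi_{\sigma,n}$, Taylor's formula gives
$$\ell(\pi)+\langle b(\pi),y\rangle+C'\|y\|_2^2\ge0$$
on a fixed ball. The vectors $b(\pi)$ are uniformly bounded, so after enlarging $C'$ we may take $y=-b(\pi)/(2C')$. This yields
$$\|b(\pi)\|_2^2\le4C'\ell(\pi).\tag{12}$$

Let $\pi^\circ\in\Pi_{\sigma,\infty}$ attain $J^*$ at $\theta$, so that $\ell(\pi^\circ)\le2/N_k$. Comparing $\pi_i$ with $\pi^\circ$ at $\theta+u$ gives
$$\ell(\pi_i)\le\ell(\pi^\circ)+\big(\|b(\pi_i)\|_2+\|b(\pi^\circ)\|_2\big)\|u\|_2+C\|u\|_2^2.$$
By (12) and the arithmetic–geometric mean inequality, the right side is at most
$$\tfrac12\ell(\pi_i)+\tfrac32\ell(\pi^\circ)+C\|u\|_2^2.$$
Rearranging proves item 7. ∎

## Appendix B. Proof of Theorem 3

### A. Decomposition of an epoch

Call $\sum_t(1+|x_t|)^2$ over a time interval its *size*. The sum of the gaps over an interval is at most a constant times its size. By item 2, a fallback run from $x$ has expected size $\lesssim(1+|x|)^{12}$.

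**Probing.** Step 1 has expected size $O(k2^k)$.

**Exceptional epochs.** Whatever template is selected, steps 3 and 4 have conditional expected size $\lesssim N_k^{12}$. By item 3, the epochs with $k<k_0$ or with $\mathcal E_k$ false contribute $O(1)$ in total through these steps. From now on, assume that $k\ge k_0$ and that $\mathcal E_k$ holds.

**Blocks.** A *block* is a cycle together with the call to Return that follows a trip, if there is one. Block lengths have uniformly bounded conditional moments of all orders. This follows from Lemma 8(a), items 2 and 4, and $M_k^p\lesssim N_k$. The same holds for the initial Return$(z)$. Each of these pieces therefore has conditional expected size $O(1)$.

**Final drain.** Suppose the piece in progress at the time limit has age $s$. It then began at a specified time and lasted at least $s$ steps, which has probability $\lesssim(1+s)^{-p}$ for every $p$. At that moment $|x|\le|z|+ms$. Hence step 4 has expected size $O(1)$.

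At most $T$ probing calls, initial returns and blocks start before time $T$. Adding the contributions above gives $\mathbb E\sum_{t<T}(1+|x_t|)^2\lesssim T$.

### B. Bounds on the gaps

For a cycle under $\pi_i$, optional stopping gives
$$\mathbb E\sum_{t<\tau_k}\Delta(x_t,a_t)=\mathbb E\tau_k\,\big(J_k(\pi_i,\theta)-J^*\big)+\mathbb E\big[h(x_{\tau_k})-h(z)\big].$$
The last term and the possible fallback run together contribute $\lesssim M_k^{12}N_k^{-2}\lesssim1/N_k$. A block in stage $i$ therefore has conditional expected gap
$$\lesssim\big(J_k(\pi_i,\theta)-J^*\big)^++1/N_k.\tag{13}$$

Only stages with $2^i\le\min(T,N_k)$ can start before time $T$. Gaps are nonnegative, so we may count these stages in full.

Let $K$ be the largest integer with $N_{K-1}\le T$. No later epoch starts before time $T$, and $2^K\le2\log_2T$. By (13) and items 5 and 6,
$$\mathbb E\mathcal G(T)\lesssim\sum_{k\le K}k2^k+\sum_{k_0\le k\le K}\eta_k\sqrt{\min(T,N_k)}.$$
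The first sum is $O(\log T\log\log T)$. In the second sum, the last two terms are $o(\sqrt T)$. The other terms total $O(T^{1/4})$, because $N_{K-2}\le\sqrt T$. Hence $\mathbb E\mathcal G(T)=o(\sqrt T)$.

For almost every $\theta$, items 5 and 7 bound the expected gap of each stage by $O(1)$. Epoch $k$ has at most $2^k+1$ stages, so
$$\mathbb E\mathcal G(T)\lesssim\sum_{k\le K}k2^k=O(\log T\log\log T).$$
Finally, (4) gives $\mathbb E\mathcal R(T)\le\mathbb E\mathcal G(T)$. ∎

## Appendix C. Proof of Theorem 5

Subsections A–D concern the network of Section V-A.

### A. Structure of the optimal policy

Since $h$ is nondecreasing, serving every nonempty queue attains the minimum in (6). Put
$$\Gamma(x)=r+\gamma\big(h(x+e_1)-h(x+e_2)\big).$$
Route 1 attains the minimum when $\Gamma(x)\le0$, and route 2 does when $\Gamma(x)\ge0$.

**Continuity.** Under any non-idling policy, the state is dominated by the system in which both queues receive every flexible job. In that system $\|x\|_2$ has negative drift outside a finite set. Emptying times therefore have exponential tails by Lemma 6, and $\mathbb E|x_t|^2$ is bounded. Both bounds are uniform over policies and locally uniform on $\Theta$.

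Optional stopping in (6) now identifies $J^*$ as the least ratio of expected cost to expected length of a cycle from $0$. It also gives
$$h(x)=\min_\pi\mathbb E_x^\pi\sum_{t<\tau_0}(c_t-J^*).$$
Both minima are over non-idling policies. By the uniform tails, $J^*$ and each $\Gamma(x)$ are continuous on $\Theta$.

**Monotonicity.** Write $D_iF(x)=F(x+e_i)-F(x)$. We use the following result of Hajek [19]; see also [20]. The class of nondecreasing functions on $\mathbb N^2$ with
$$0\le D_1D_2F\le\min(D_1^2F,\,D_2^2F)$$
is preserved by the maps sending $F$ to $F(x+e_i)$, to $F((x-e_i)^+)$, and to $\min_iF(x+e_i)$.

A fee $\rho\ge0$ on route 1 also preserves the class. To see this, apply the last map to $F+\rho x_1$ and subtract $\rho x_1$. Linear terms do not affect second differences, and the result is clearly nondecreasing.

Discounted value iteration and passage to the limit put $h$ in this class. Thus $\Gamma$ is nondecreasing in $x_1$ and nonincreasing in $x_2$.

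### B. Ties are dense

**Lemma 10.** Every open ball in $\Theta$ contains a parameter at which $\Gamma(x)=0$ for some $x$.

*Proof.* Put
$$\nu_1=\mu_1-\lambda_1-\gamma,\qquad \nu_2=\mu_2-\lambda_2,\qquad s=\frac{\nu_1}{2\nu_2}.$$
Under a non-idling $\pi^*$, let $T_i$ count the steps until service stream $i$ first fires at an empty queue. Let $T_i'$ be the hitting time of $\{x_i=0\}$.

Couple copies started at $x$ and $x+e_i$, with one copy imitating the optimal routing of the other. Iterating (6) until they merge, in each of the two directions, gives
$$q_i\,\mathbb E_{x+e_i}T_i'\le D_ih(x)\le q_i\,\mathbb E_xT_i.\tag{14}$$
The drifts of the two queues then imply
$$D_1h(x)\le\frac{2(x_1+1)}{\nu_1},\qquad D_2h(x)\ge\frac{x_2+1}{\nu_2}.$$
So for any $\tilde s<s$, we have $\Gamma<0$ at all but finitely many states of the cone $\{x_1\le\tilde sx_2\}$.

Suppose a ball contains no tie. By continuity, the sign of each $\Gamma(x)$ is constant on it, and so is $\pi^*$. Take two parameters in the ball with slopes $s<s'$, and choose
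$$s<s_1<s_2<\min(s',2s).$$
The second parameter shows that $\pi^*$ uses route 1 on the cone $\{x_1\le s_2x_2\}$, outside a finite set.

Now use the first parameter, and start at $x^n=(\lfloor s_1n\rfloor,n)$ or at $x^n+e_1$. If route 1 is always used, the path scaled by $n$ converges in probability, locally uniformly in $u$, to
$$\big((s_1-\nu_1u)^+,\ (1-\nu_2u)^+\big).$$
Since $s_1\nu_2<\nu_1$, this limit satisfies $x_1<s_2x_2$ for all $u<1/\nu_2$. Its first coordinate reaches zero before that time. So for each $u<1/\nu_2$, the policy $\pi^*$ follows the same path up to time $un$ with probability tending to one.

After time $un$, the remaining mean of $T_2$ is at most $(x_2+1)/(\nu_2-\gamma)$. Letting $n\to\infty$ and then $u\uparrow1/\nu_2$, we obtain
$$\liminf_n\frac{\mathbb E_{x^n+e_1}T_1'}n\ge\frac{s_1}{\nu_1},\qquad\limsup_n\frac{\mathbb E_{x^n}T_2}n\le\frac1{\nu_2}.$$
By (14), $\liminf_n\Gamma(x^n)/n\ge\gamma(2s_1/\nu_1-1/\nu_2)>0$. This contradicts the use of route 1 at $x^n$. ∎

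### C. A tie changes the routing frequency

**Lemma 11.** If $\Gamma(x^\circ)=0$ for some $x^\circ$, then two optimal policies use route 1 with different stationary frequencies.

*Proof.* Let $\pi$ be non-idling and use route 1 exactly when $\Gamma<0$. Let $\pi'$ differ from it only by using route 1 at $x^\circ$. Both policies are optimal, irreducible and positive recurrent.

Denote their route-1 frequencies by $\phi$ and $\phi'$. Let $\psi$ solve the Poisson equation of $\pi$ for the indicator of route 1; it has at most linear growth. Integrating that equation against the stationary law $\chi$ of $\pi'$ gives
$$\phi'-\phi=\chi(x^\circ)\Big[1+\gamma\big(\psi(x^\circ+e_1)-\psi(x^\circ+e_2)\big)\Big].\tag{15}$$

Run two copies under $\pi$, from $x^\circ+e_1$ and $x^\circ+e_2$, with common streams. Let $n$ be one plus the difference between the numbers of flexible jobs they have sent to queue 1. The bracket in (15) is the mean of $n$ when the copies merge.

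Until they merge, the copies are in one of two situations:

- $n=1$, and the state difference is $e_1-e_2$, $e_1$ or $-e_2$;
- $n=0$, and the state difference is $e_2$ or $-e_1$.

To verify this, note that a service can only cancel a coordinate of the difference. By monotonicity of $\Gamma$, a routing disagreement in the first situation adds $e_2-e_1$ to the difference and lowers $n$ by one. In the second situation it adds $e_1-e_2$ and raises $n$ by one.

Thus $n\in\{0,1\}$ throughout. With positive probability, the copies merge before any flexible arrival, and then $n=1$. Hence $\phi'>\phi$. ∎

### D. Proof of item 1

Fix a controller and an open ball in $\Theta$. Take a tie in the ball, with optimal cost $J^*$, and put $\zeta=\phi'-\phi>0$.

Change $r$ to $r\pm\delta$. This leaves the queue dynamics unchanged. The two policies of Lemma 11 show that the new optimal costs satisfy
$$J_++J_-\le2J^*-\zeta\delta.$$

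Let $Y$ count the uses of route 1 before time $T$. Apply (6), at the tie, to the non-idling system that makes the same routing decisions as the controller. Its queues are no longer than the real ones and have bounded second moments. Therefore
$$\mathbb E_\pm\Big[\sum_{t<T}\langle q,x_t\rangle+rY\Big]\ge TJ^*-C.$$

Each step contributes $O(\delta^2)$ to the relative entropy between the two laws. By Pinsker's inequality, $|\mathbb E_+Y-\mathbb E_-Y|\le C'\delta T^{3/2}$. Combining these bounds,
$$\mathbb E_+\mathcal R(T)+\mathbb E_-\mathcal R(T)\ge\zeta\delta T-C'\delta^2T^{3/2}-2C.$$
Take $\delta=\zeta/(2C'\sqrt T)$. Then the supremum of $\mathbb E_\theta\mathcal R(T)$ over the ball is at least $\alpha\sqrt T$ for all large $T$.

For fixed $T$, the expected regret is continuous in $\theta$. The sets
$$F_n=\{\theta\in\Theta:\ \mathbb E_\theta\mathcal R(T)\le nf(T)\text{ for all }T\}$$
are therefore relatively closed. The bound just proved shows that none of them contains a ball. By Baire's theorem, the complement of their union is a dense $G_\delta$ subset of $\Theta$. ∎

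### E. Proof of item 2

This is the change-of-measure argument of Lai and Robbins [21], applied to Section V-B. Take $0<r_1<r_2$, and let $Y$ count the uses of toll 2 before time $T$. Always serving minimizes the holding cost, so
$$\mathbb E\mathcal R(T)\ge(r_2-r_1)\,\mathbb EY-C.$$

Replace $r_2$ by some $r_2'\in(0,r_1)$, and denote the new law by $\mathbb P'$. Under it, the analogous bound holds with $T-Y$ in place of $Y$. Regret $O(\sqrt T)$ at both parameters gives
$$\mathbb P(Y>T/2)+\mathbb P'(Y\le T/2)\lesssim T^{-1/2}.$$

The two observation laws differ only when toll 2 is used, so their relative entropy is at most $C\,\mathbb EY$. By the Bretagnolle–Huber inequality, the left side is at least $\tfrac12e^{-C\,\mathbb EY}$. Hence $\mathbb EY=\Omega(\log T)$, and so $\mathbb E\mathcal R(T)=\Omega(\log T)$. ∎
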